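\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LQP}{\mathrm{LQP}}
\newcommand{\Sys}{\mathbf{P}_n}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\fu}{\mathsf{u}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\plus}{{\boldsymbol{+}}}
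\newcommand{\oc}{{\sim}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\cont}{\mathfrak{c}}

\title{On completeness for the logic of quantum programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the logic of quantum programs of Baltag and Smets. This is a dynamic logic whose states are the rays of the Hilbert space of $n$ qubits, whose programs are built from quantum tests, gates and local actions, and whose variables range over arbitrary sets of states. The problem of finding a complete proof system for it was left open in 2006. We give a finitary proof system and show that it is sound and complete for each $n\geq 2$. The proof uses the saturation of the complex field, which applies because a formula involves complex conjugation only through finitely many states. The logic is shown to be undecidable and to have no finite axiomatization over the usual modal rules. It becomes $\Pi^1_1$-hard if iteration or probabilities are added, or if complex amplitudes are replaced by real ones.
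\end{abstract}

\section{Introduction}

Let $\Hil=(\C^2)^{\otimes n}$ be the Hilbert space of $n$ qubits, and let $\Sigma$ be its set of one-dimensional subspaces, which we call states. In the quantum logic of Birkhoff and von Neumann \cite{BvN}, a proposition denotes a subspace of $\Hil$. Baltag and Smets \cite{BS04,BS05,BS06} instead keep Boolean logic, allow a proposition to denote any set of states, and put the quantum features into the modalities. Each program $\pi$ gives a relation on $\Sigma$, and so gives modal operators $[\pi]$ and $\dia{\pi}$. Programs are built from gates, from local actions on chosen qubits, and from tests. The test $\phi?$ is the orthogonal projection onto the span of the states that satisfy $\phi$. For example, the following formulas are valid:

\begin{itemize}
\item[] $\dia{\phi?}\psi\,\to\,[\phi?]\psi$
\item[] $\phi\wedge\psi\,\to\,\dia{\phi?}\psi$
\item[] $\dia{\phi?}\psi\,\to\,\dia{\phi?;\phi?}\psi$
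\end{itemize}

\noindent They express that a successful test has only one outcome, that testing a true property leaves the state as it is, and that repeating a test has no further effect.

The resulting \emph{logic of quantum programs} can describe separation and entanglement, and it has been used to verify teleportation and quantum secret sharing. The paper \cite{BS06} gives a sound proof system for it, and states in its introduction that finding a complete one is an open problem.

There are several related results. The axiomatization in \cite{BS05} concerns single systems of infinite dimension. If variables are restricted to denote subspaces, then validity in finite dimension is a first-order property of the reals. This gives the decidability of finite-dimensional quantum logic \cite{DHMW} and of a probabilistic logic of quantum programs \cite{PLQP}, for which a sound calculus is given in \cite{BergSack}. A hybrid logic for abstract quantum frames of bounded dimension is axiomatized in \cite{Bergfeld}. With unrestricted variables, validity quantifies over all subsets of $\Sigma$. As far as we know, it has not been shown that the valid formulas can even be enumerated.

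In this paper we solve the completeness problem. For $n\geq 2$ we write
\[
\LQP_n\,=\,\mbox{the formulas valid in the state space of $n$ qubits.}
\]
We give a finitary proof system $\Sys$ whose theorems are exactly the members of $\LQP_n$. It has a short list of modal axiom schemes, a decidable set of axioms about finitely many individual states, and a rule that gives names to states. The use of a decidable set of facts about the reals is familiar from logics of probability \cite{FHM}.

The remaining results show how little room there is for improvement. The logic $\LQP_n$ is undecidable, and it has no finite axiomatization over the usual modal rules. Our language has no iteration. If one adds iteration, which is present in the workshop paper \cite{BS04}, then there is no recursive axiomatization at all. The same happens if one adds probabilities, or if one keeps the language and uses real amplitudes.

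The completeness proof has two steps. We first fix finitely many states that span the subspaces tested in a formula. Once this is done, every program in the formula is definable in the field $\C$ without conjugation, and we extend the finitely many states to a full model by a back-and-forth argument. This pattern, of fixing finitely many parameters and then moving a model in a way that respects them, was used in \cite{AGHSW} to compare distance logics of $\R$ and $\Q$. Our second step adapts the proof that saturated structures are resplendent, see \cite{BarSch}. The naming rules come from hybrid logic \cite{PT,BtC}. The coding of arithmetic by subspaces is due to von Staudt, and its use with orthocomplements is as in \cite{HZ}.

Section~2 fixes the syntax and semantics. In Section~3, Propositions~\ref{prp:down} and~\ref{prp:up} determine what the language can say about finitely many states. Section~4 gives the proof system and the main result, Theorem~\ref{thm:main}. Section~5 has the negative results, Theorems~\ref{thm:undec}, \ref{thm:nonfin} and~\ref{thm:hard}. Section~6 has a summary and some problems.

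\section{Preliminaries}

Here we recall the logic of \cite{BS06} and the facts about fields that we need. For general background on modal logic see \cite{BDV}. Throughout, $n\geq 2$ is fixed and $d=2^n$.

\subsection{Syntax}

\emph{Formulas} and \emph{programs} are given by
\begin{align*}
\phi\ &::=\ p\ \mid\ \one\ \mid\ \plus\ \mid\ \top_I\ \mid\ \neg\phi\ \mid\ \phi\wedge\phi\ \mid\ [\pi]\phi\\
\pi\ &::=\ \top_I\ \mid\ \phi?\ \mid\ U\ \mid\ \pi^\dagger\ \mid\ \pi\cup\pi\ \mid\ \pi;\pi
\end{align*}
Here $p$ ranges over a countably infinite set of variables, $I$ over subsets of $\{1,\ldots,n\}$, and $U$ over gate symbols. Each gate symbol comes with a list of the qubits on which it acts. The \emph{standard} gates are $X_i$, $Z_i$, $H_i$ and $\mathit{CNOT}_{ij}$ for $i\neq j$, and we allow countably many others. The connectives $\bot,\vee,\to,\leftrightarrow$ are abbreviations, and $\dia{\pi}\phi$ is $\neg[\pi]\neg\phi$.

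The subformulas of a formula include those that occur inside its tests. An \emph{outer test} of a program is an occurrence of a test that is not inside another test of that program.

\subsection{Semantics}

Identify $\Hil$ with $\C^d$. For $j=j_1+2j_2+\cdots+2^{n-1}j_n$ let $e_j$ be the basis vector $|j_1\ldots j_n\rangle$, and put $u=e_0+\cdots+e_{d-1}$. We identify a subspace with the set of states in it, and often write a non-zero vector for the state it spans. For $S\subseteq\Sigma$, the set $S^\perp$ consists of the states orthogonal to all members of $S$, so $S^{\perp\perp}$ is the span of $S$. A vector is \emph{normalized} if it is non-zero and its first non-zero coordinate is $1$. Each state $s$ contains exactly one normalized vector $\hat s$.

A \emph{model} assigns to each variable $p$ an arbitrary set $\val{p}\subseteq\Sigma$, and to each gate symbol a unitary operator acting on the listed qubits. The standard gates have their usual meaning. Each formula $\phi$ then denotes a set $\val{\phi}\subseteq\Sigma$, and each program $\pi$ a relation $R_\pi$ on $\Sigma$, as follows.

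\begin{itemize}
\item The constants $\one$ and $\plus$ denote the single states $e_{d-1}$ and $u$.
\item The formula $\top_I$ denotes the states that are tensor products of a state of the qubits in $I$ and a state of the other qubits.
\item The connectives $\neg,\wedge$ are complement and intersection, and $\val{[\pi]\phi}=[R_\pi]\val{\phi}$. Here $[R]S$ is the set of states all of whose $R$-successors lie in $S$.
\item A linear operator $F$ gives the partial map on $\Sigma$ that takes $s$ to $F(s)$ when $F(s)\neq 0$. The relation of a gate is the map given by its operator, and that of $\phi?$ is the map given by the orthogonal projection onto $\val{\phi}^{\perp\perp}$.
\item The relation of the program $\top_I$ is the union of the maps given by all operators $G\otimes\mathrm{id}$, where $G$ is a linear operator on the qubits in $I$.
\item The operations $\cup$ and $;$ are union and composition of relations.
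\item The relation $R_{\pi^\dagger}$ relates $s$ to $t$ iff $t\in([R_\pi]\{s\}^\perp)^\perp$. When $R_\pi$ is given by an operator, this is the map given by the adjoint operator.
\end{itemize}

A formula is \emph{true} in a model if it denotes $\Sigma$, and \emph{valid} if it is true in every model. It is \emph{satisfiable} if its negation is not valid. Note that $R_\pi$ depends only on the gates and on the spans of the formulas in the outer tests of $\pi$.

\subsection{Some defined formulas}

As in \cite{BS06}, put
\[
\oc\phi=[\phi?]\bot,\qquad \phi\sqcup\psi=\oc\oc(\phi\vee\psi),\qquad \Box\phi=\oc\neg\phi,\qquad \A\phi=\Box\Box\phi,\qquad \E\phi=\neg\A\neg\phi.
\]
Then $\oc$ is orthocomplement and $\sqcup$ is join of subspaces. If $\phi$ is true, so is $\A\phi$. Otherwise $\val{\Box\phi}$ is a proper subspace, the states outside it span $\Hil$, and $\val{\A\phi}$ is empty. So $\A$ is the universal modality. A Boolean combination of formulas $\A\phi$ is called \emph{global}. In each model it denotes either $\Sigma$ or $\emptyset$.

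Applying suitable modalities $[X_i]$ to $\one$ gives a formula $\e_j$ that denotes $e_j$. For a non-empty set $J$ of indices, let $\fL_J$ be the join of the $\e_j$ with $j\in J$, and let $\fL_\emptyset=\bot$. For non-empty $J$, the formula $\fu_J=\fL_J\wedge(\plus\sqcup\fL_{J^c})$ denotes the state $\sum_{j\in J}e_j$. We write $\fL_{01}$ for $\fL_{\{0,1\}}$, and so on. Finally, for a variable $x$ put
\[
\St(x)\,=\,\E x\wedge\bigvee_{j<d}\A(\oc\oc x\to\neg\oc\e_j)\qquad\mbox{and}\qquad @_x\phi\,=\,\E(x\wedge\phi).
\]
A subspace of dimension at least $2$ contains a state orthogonal to $e_j$ for each $j$, while no state is orthogonal to all $e_j$. So $\St(x)$ is true iff $x$ denotes a single state. For a finite list $\vec x$ of variables, $\St(\vec x)$ is the conjunction of the $\St(x_i)$. A model is \emph{sharp for} $\vec x$ if $\St(\vec x)$ is true in it.

\subsection{Fields}

A \emph{ring formula} is a first-order formula in the language $\{+,-,\cdot,0,1\}$. It has no symbol for conjugation. Write $\cont$ for the cardinality of $\C$. We use three standard facts, see \cite{Marker}.

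\begin{itemize}
\item[(F1)] The first-order theory of the ordered field $\R$ is decidable, and it is axiomatized by the axioms of real closed fields.
\item[(F2)] Over $\C$, each ring formula is equivalent to a Boolean combination of polynomial equations with integer coefficients.
\item[(F3)] The field $\C$ is saturated. That is, suppose a set of ring formulas has finitely many free variables and fewer than $\cont$ parameters from $\C$. If each finite subset has a solution in $\C$, then so does the whole set.
\end{itemize}

\section{What can be said of finitely many states}

In this section we compare modal formulas with ring formulas when the variables denote single states. Informally, a test involves conjugation, but only of the data that determine the tested subspace. The current state is never conjugated. We show this in Section~3.1, and we give a converse in Section~3.2. In Section~3.3 we prove a compactness property of the conditions that arise.

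Fix a finite list $\vec x$ of variables and a finite set $\G$ of gate symbols containing the standard ones. Call a formula or program \emph{basic} if it uses only these variables and gates. In a model that is sharp for $\vec x$, each of the formulas
\begin{equation}\label{eq:terms}
x_i,\qquad [U^\dagger]\e_j,\qquad [U^\dagger]\plus\qquad\quad(U\in\G,\ j<d)
\end{equation}
denotes a single state. The last two denote $Ue_j$ and $Uu$. The \emph{parameter list} $c$ of the model consists of the coordinates of the normalized vectors of these states, followed by the conjugates of these coordinates. Let $c^*$ be $c$ with its two halves exchanged. Then $c^*$ is the conjugate of $c$.

\subsection{From modal formulas to ring formulas}

Below, $v$ and $v'$ are $d$-tuples of field variables, and $v\cdot v'$ is the bilinear sum $\sum_j v_jv'_j$.

\begin{proposition}\label{prp:down}
For each basic formula $\theta$ and basic program $\pi$, one can compute ring formulas $\delta_\theta$ and $\delta_\pi$ such that in every model that is sharp for $\vec x$,
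\[
s\in\val{\theta}\ \mbox{ iff }\ \C\models\delta_\theta(c,\hat s),\qquad\qquad s\,R_\pi\,t\ \mbox{ iff }\ \C\models\delta_\pi(c,\hat s,\hat t).
\]
\end{proposition}

\begin{proof}
We use induction on formulas and programs. Being normalized is expressed by a ring formula, so we may quantify over states. The cases of variables, $\one$, $\plus$, the Boolean connectives, $[\pi]$, union and composition are immediate. For the formula $\top_I$ we quantify over the two tensor factors, and for the program $\top_I$ over the entries of $G$.

For a gate $U$, consider matrices $M$ such that each $Me_j$ spans the state $Ue_j$ and $Mu$ spans the state $Uu$. These are the non-zero multiples of $U$, and the conditions on $M$ are ring formulas in $c$. So $s\,R_U\,t$ iff some such $M$ has $M\hat s=\hat t$.

Conjugation is an automorphism of $\C$ that takes normalized vectors to normalized vectors. So if $\delta(c,v)$ defines a set $S$ of states, then $\delta(c^*,v)$ defines the set of conjugates of members of $S$. The same holds for relations. With quantifiers ranging over normalized vectors, it follows that
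\[
t\in S^\perp\quad\mbox{iff}\quad\forall v\,\big(\delta(c^*,v)\to v\cdot\hat t=0\big).
\]
Hence $S^\perp$ and $S^{\perp\perp}$ are defined by ring formulas in $c$. The test of $S$ takes $s$ to $t$ iff $t\in S^{\perp\perp}$ and, for some $\lambda\neq 0$, the vector $\hat s-\lambda\hat t$ is zero or spans a state in $S^\perp$. This deals with tests.

Finally, $s\,R_{\pi^\dagger}\,t$ says that each state whose $R_\pi$-successors are all orthogonal to $s$ is itself orthogonal to $t$. Replacing the two quantified states by their conjugates, this becomes
\[
\forall v\,\Big(\forall v'\,\big(\delta_\pi(c^*,v,v')\to v'\cdot\hat s=0\big)\ \to\ v\cdot\hat t=0\Big).\qedhere
\]
\end{proof}

\subsection{From ring formulas to modal formulas}

\begin{proposition}\label{prp:up}
Let $\delta(c,v_1,\ldots,v_k)$ be a ring formula, and let $\vec y=y_1,\ldots,y_k$ be any variables, possibly with repetitions or members of $\vec x$. There is a global formula $\delta^\#(\vec y)$, with variables among $\vec x,\vec y$ and gates in $\G$, with the following property. If a model is sharp for $\vec x,\vec y$, and $y_i$ denotes $s_i$ for each $i$, then
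\[
\delta^\#(\vec y)\mbox{ is true}\quad\mbox{iff}\quad\C\models\delta(c,\hat s_1,\ldots,\hat s_k).
\]
\end{proposition}

\begin{proof}
For $i\neq j$ and $a\in\C$, let $r_{ij}(a)$ be the state spanned by $e_i-ae_j$, and let $L_{ij}$ be the span of $e_i,e_j$. For distinct $i,j,l$, direct calculation gives
\begin{align*}
r_{ij}(0)&=e_i,\qquad r_{ij}(1)=L_{ij}\cap u^\perp,\qquad r_{ji}(-\overline{a})=L_{ij}\cap r_{ij}(a)^\perp,\\
r_{il}(ab)&=L_{il}\cap\big(r_{ij}(a)\sqcup r_{jl}(b)\big),\\
r_{ij}(a+b)&=L_{ij}\cap\Big(r_{jl}(1)\sqcup\big((r_{ij}(a)\sqcup e_l)\cap(r_{il}(b)\sqcup e_j)\big)\Big).
\end{align*}
Here $\overline a$ is the conjugate of $a$. For the last equation, note that the inner intersection is spanned by $e_i-ae_j-be_l$.

Say that a formula \emph{represents} $a$ if it denotes $r_{01}(a)$. The product equation with $a=1$ or $b=1$ allows us to change either index. Since $d\geq 3$, we can thus pass from a formula for $r_{ij}(a)$ to one for $r_{i'j'}(a)$, for any other pair of distinct indices. So $0,1,-1$ are represented. From formulas representing $a$ and $b$ we can build formulas representing $a+b$, $ab$ and $\overline a$, in a way that does not depend on the model.

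Suppose $\sigma$ denotes a single state $s$. The $j$-th coordinate of $\hat s$ is zero iff $\A(\sigma\to\oc\e_j)$ is true. So the position $i$ of the first non-zero coordinate is described by a global formula. Given this position, $\hat s_i=1$, and for $j\neq i$ the formula
\[
\fL_{ij}\wedge(\sigma\sqcup\fL_{\{i,j\}^c})
\]
denotes $r_{ij}(-\hat s_j)$.

Now split into finitely many cases according to these positions, for the formulas in (\ref{eq:terms}) and for the $y_i$. In each case, every integer polynomial in $c,\hat s_1,\ldots,\hat s_k$ is represented by a formula $\rho$, and the polynomial vanishes iff $\A(\rho\to\e_0)$ is true. By (F2), a Boolean combination of these formulas and of the descriptions of the cases is as required.
\end{proof}

\subsection{A compactness property}

Call a subset of $\R^m$ \emph{constructible} if it is a Boolean combination of real algebraic sets. The next lemma fails if inequalities are allowed, as the intervals $(0,1/k)$ show.

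\begin{lemma}\label{lem:constr}
A countable family of constructible subsets of $\R^m$ with the finite intersection property has non-empty intersection.
\end{lemma}

\begin{proof}
We may assume that the family $\mathcal D$ is closed under finite intersections. By Hilbert's basis theorem, there is a minimal algebraic set $Z$ that meets every member of $\mathcal D$. It is irreducible. Indeed, if $Z=Z_1\cup Z_2$ with each $Z_i$ a proper algebraic subset, there are $D_i\in\mathcal D$ missing $Z_i$, and then $D_1\cap D_2$ misses $Z$.

Let $D\in\mathcal D$. The Zariski closure of $D\cap Z$ meets every member of $\mathcal D$, so it is $Z$. A dense constructible subset of an irreducible set contains a non-empty Zariski open subset of it. So $Z\setminus D$ lies in a proper algebraic subset of $Z$, and has dimension less than $k=\dim Z$.

The set $Z$ contains a semialgebraically homeomorphic copy of $(0,1)^k$, and a semialgebraic set of dimension less than $k$ is nowhere dense in this copy. For these facts on dimension see \cite[Section 2.8]{BCR}. By the Baire category theorem, some point of $Z$ lies in every $D\in\mathcal D$.
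\end{proof}

\begin{proposition}\label{prp:compact}
Let $\Delta$ be a set of global basic formulas. If each finite subset of $\Delta$ is true in some model that is sharp for $\vec x$, then so is $\Delta$.
\end{proposition}

\begin{proof}
Describe a sharp model by the matrices of the gates in $\G$ and the normalized vectors of the states in (\ref{eq:terms}). Taking real and imaginary parts, the possible descriptions form a constructible subset of some $\R^m$. This is because unitarity, acting on given qubits, being a standard gate, being normalized, and proportionality of vectors are Boolean combinations of real polynomial equations.

A global basic formula $\theta$ is true iff $\C\models\delta_\theta(c,u)$. By (F2), this defines a constructible subset of the set of descriptions. There are countably many basic formulas, so Lemma~\ref{lem:constr} applies.
\end{proof}

\section{A complete proof system}

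In this section we give the proof system and show that it is complete. In outline, we start from a consistent formula and name a basis for each subspace that it tests. Proposition~\ref{prp:compact} provides actual states for these finitely many names. We then add names one at a time, until every state has a name and every diamond has a witness. For these later names we keep track only of ring formulas, and this is what allows us to use the saturation of $\C$.

\subsection{The system}

\begin{definition}
The \emph{axioms} of $\Sys$ are the following.
\begin{itemize}
\item[(A1)] All instances of classical tautologies.
\item[(A2)] $[\pi](\phi\to\psi)\to([\pi]\phi\to[\pi]\psi)$.
\item[(A3)] $\A(\phi\to\psi)\to(\A\phi\to\A\psi)$,\quad $\A\phi\to\phi$,\quad $\A\phi\to\A\A\phi$,\quad $\neg\A\phi\to\A\neg\A\phi$.
\item[(A4)] $\A\phi\to[\pi]\phi$.
\item[(A5)] $\St(y)\wedge @_y\phi\to\A(y\to\phi)$, for a variable $y$.
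\item[(A6)] $\A(\sigma\to\psi)\wedge\A(\psi\to\oc\oc\sigma)\to\A([\pi]\phi\leftrightarrow[\pi']\phi)$, where $\pi'$ is obtained from $\pi$ by replacing one outer test $\psi?$ by $\sigma?$.
\item[(A7)] The \emph{geometric axioms} $\St(\vec z)\to\theta$, where the variables of $\theta$ are among $\vec z$, and $\theta$ is true in all models that are sharp for $\vec z$.
\end{itemize}
The \emph{rules} are modus ponens, from $\phi$ infer $\A\phi$, and the \emph{witness rule}
\[
\mbox{from}\quad\St(y)\wedge\beta\to\chi\quad\mbox{infer}\quad\alpha\to\chi.
\]
Here the variable $y$ does not occur in $\alpha$ or $\chi$, and the pair $\alpha,\beta$ has one of three forms.
\begin{itemize}
\item[(W1)] $\alpha=\E\phi$ and $\beta=@_y\phi$.
\item[(W2)] $\alpha=\E(\psi\wedge\neg[\pi]\phi)$ and $\beta=\E(\psi\wedge\dia{\pi}y)\wedge @_y\neg\phi$.
\item[(W3)] $\alpha=\St(\vec z)$ and $\beta=\A\theta$. The variables of $\theta$ must be among $\vec z,y$, and in each model that is sharp for $\vec z$ it must be possible to make $\theta$ true by letting $y$ denote a suitable single state.
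\end{itemize}
\end{definition}

The forms (W1) and (W2) are the naming and pasting rules of hybrid logic. The form (W3) is an existential saturation rule in the sense of \cite{BtC}. It allows one, for instance, to name a root of a polynomial.

\begin{proposition}\label{prp:sound}
It is decidable whether a finite sequence of formulas is a derivation in $\Sys$, and each theorem of $\Sys$ is valid.
\end{proposition}

\begin{proof}
The side conditions of (A7) and (W3) quantify over finitely many states and unitary matrices. By Proposition~\ref{prp:down} they can be effectively written as first-order sentences about $\R$, so they are decidable by (F1). The other conditions are syntactic.

The axioms (A1)--(A5) and (A7) are clearly valid. The premise of (A6) implies that $\sigma$ and $\psi$ have the same span, so that $R_\pi=R_{\pi'}$. The first two rules preserve validity. For the witness rule, suppose $\alpha$ is true in a model. In each of the three cases we can make $\St(y)\wedge\beta$ true by changing only the value of $y$. If the premise of the rule is valid, then $\chi$ is true in the changed model, and hence in the original one.
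\end{proof}

For the completeness proof we add $\cont$ new variables. This gives no new theorems in the old language, since a derivation is finite and its variables can be renamed. A set of formulas is \emph{consistent} if no finite conjunction of its members is refutable in $\Sys$. It is \emph{maximal over} a set of variables if it is maximal among the consistent sets of formulas in those variables. We use freely that $\A$ is an S5 modality and that each $[\pi]$ is a normal modality.

\begin{lemma}\label{lem:witness}
Let $\alpha,\beta$ be a pair as in the witness rule. If $\Gamma$ is consistent, $\alpha\in\Gamma$, and $y$ does not occur in $\Gamma$, then $\Gamma\cup\{\St(y),\beta\}$ is consistent.
\end{lemma}

\begin{proof}
Otherwise $\St(y)\wedge\beta\to\neg\gamma$ is a theorem for some conjunction $\gamma$ of members of $\Gamma$. Then $\alpha\to\neg\gamma$ is a theorem, contrary to the consistency of $\Gamma$.
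\end{proof}

\begin{lemma}\label{lem:at}
Let $\Gamma$ be maximal over a set of variables and contain $\St(y)$ and $\St(y')$. For formulas and programs in these variables we have the following.
\begin{enumerate}
\item $@_y\phi\in\Gamma$ iff $\A(y\to\phi)\in\Gamma$.
\item $@_y\neg\phi\in\Gamma$ iff $@_y\phi\notin\Gamma$, and $@_y(\phi\wedge\psi)\in\Gamma$ iff $@_y\phi,@_y\psi\in\Gamma$.
\item If $@_y[\pi]\phi\in\Gamma$ and $@_y\dia{\pi}y'\in\Gamma$, then $@_{y'}\phi\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from (A5) and the fact that $\E y\in\Gamma$. For the third, suppose $@_{y'}\phi\notin\Gamma$. Then $\A(\phi\to\neg y')\in\Gamma$. By (A3) and (A4) we have $\A[\pi](\phi\to\neg y')\in\Gamma$, so by (A2) we have $\A([\pi]\phi\to[\pi]\neg y')\in\Gamma$. Thus $@_y[\pi]\neg y'\in\Gamma$, contrary to the second statement.
\end{proof}

\subsection{Fixing the tests}

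For the rest of this section, $\phi_0$ is a consistent formula of the original language and $\Phi$ is its set of subformulas. Let $\G$ consist of the standard gates and the gates of $\phi_0$. We shall show that $\phi_0$ is satisfiable.

\begin{claim}\label{cl:bases}
There is a finite list $\vec x$ of new variables, and a set $\Gamma_0$ that is maximal over $\vec x$ and the variables of $\phi_0$, with the following properties.
\begin{enumerate}
\item $\St(\vec x)\in\Gamma_0$, and $@_{x_0}\phi_0\in\Gamma_0$ for some $x_0$ in $\vec x$.
\item For each $\psi\in\Phi$ there is a possibly empty disjunction $\sigma_\psi$ of members of $\vec x$ such that $\A(\sigma_\psi\to\psi)$ and $\A(\psi\to\oc\oc\sigma_\psi)$ belong to $\Gamma_0$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
The formula $\E\phi_0$ is consistent. By Lemma~\ref{lem:witness} for (W1), we can add $\St(x_0)$ and $@_{x_0}\phi_0$ for a new variable $x_0$. We now treat the members $\psi$ of $\Phi$ in turn, enlarging this finite consistent set.

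Suppose that variables $z_1,\ldots,z_k$ have been introduced for $\psi$, starting with $k=0$, and put $\sigma_k=z_1\vee\cdots\vee z_k$. If $\A(\psi\to\oc\oc\sigma_k)$ can be added consistently, add it, put $\sigma_\psi=\sigma_k$, and stop. Otherwise $\E(\psi\wedge\neg\oc\oc\sigma_k)$ can be added. Then by (W1) we can also add
\[
\St(z_{k+1})\quad\mbox{and}\quad @_{z_{k+1}}(\psi\wedge\neg\oc\oc\sigma_k)
\]
for a new variable $z_{k+1}$. There are no $d+1$ states each lying outside the span of the earlier ones, so
\[
\St(z_1,\ldots,z_{d+1})\ \to\ \neg\bigwedge_{k=0}^{d}@_{z_{k+1}}\neg\oc\oc\sigma_k
\]
is a geometric axiom. Hence the process stops with $k\leq d$.

Let $\vec x$ list all the variables introduced, and extend the resulting set to a maximal set $\Gamma_0$. It contains each $\A(\sigma_\psi\to\psi)$ by (A5).
\end{proof}

From now on, the word \emph{basic} and the notation $\delta^\#$ refer to this $\vec x$ and $\G$.

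\begin{claim}\label{cl:M0}
There is a model $M_0$, sharp for $\vec x$, in which a global basic formula is true iff it belongs to $\Gamma_0$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\Delta$ be the set of global basic formulas in $\Gamma_0$, and let $\theta$ be a finite conjunction of its members. If $\theta$ were true in no model sharp for $\vec x$, then $\St(\vec x)\to\neg\theta$ would be a geometric axiom, and $\Gamma_0$ would be inconsistent. So by Proposition~\ref{prp:compact}, $\Delta$ is true in some such model $M_0$. If a global basic formula is not in $\Gamma_0$, then its negation is in $\Delta$.
\end{proof}

Fix $M_0$ and its parameter list $c$. Let $h_0$ take each $x_i$ to the state that it denotes in $M_0$.

\subsection{Naming all states}

\begin{definition}
A \emph{stage} is a triple $(Y,h,\Gamma)$ with the following properties. The set $Y$ consists of new variables and contains $\vec x$. The map $h:Y\to\Sigma$ extends $h_0$. The set $\Gamma\supseteq\Gamma_0$ is maximal over $Y$ and the variables of $\phi_0$, and it contains $\St(y)$ for each $y\in Y$. Finally, for all ring formulas $\delta$ and all $y_1,\ldots,y_k\in Y$,
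\begin{equation}\label{eq:stage}
\delta^\#(y_1,\ldots,y_k)\in\Gamma\quad\mbox{iff}\quad\C\models\delta\big(c,\widehat{h(y_1)},\ldots,\widehat{h(y_k)}\big).
\end{equation}
\end{definition}

The formula $\St(\vec x,\vec y)\to((\neg\delta)^\#(\vec y)\leftrightarrow\neg\,\delta^\#(\vec y))$ is a geometric axiom. So to verify (\ref{eq:stage}) it is enough to verify either one of the implications for all $\delta$. By Claim~\ref{cl:M0}, $(\vec x,h_0,\Gamma_0)$ is a stage. The union of a chain of stages is a stage.

We need one piece of notation. Let $y\notin Y$ be a new variable, and let $\theta$ be a finite conjunction of formulas of the form $\delta_i^\#$ with arguments from $Y\cup\{y\}$. Let $\vec z$ list the arguments that lie in $Y$. Conjoining the $\delta_i$, with their variables suitably renamed, gives a ring formula $\delta(c,\vec v,v)$, where $\vec v$ corresponds to $\vec z$ and $v$ to $y$. Put
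\[
\delta^\exists(c,\vec v)\,=\,\exists v\,\big(v\mbox{ is normalized}\,\wedge\,\delta(c,\vec v,v)\big)\qquad\mbox{and}\qquad\theta^\exists\,=\,(\delta^\exists)^\#(\vec z).
\]
By Proposition~\ref{prp:up}, in any model that is sharp for $\vec x,\vec z$, the formula $\theta^\exists$ is true iff $\theta$ can be made true by letting $y$ denote a single state.

\begin{claim}\label{cl:forth}
Let $(Y,h,\Gamma)$ be a stage, $y\notin Y$ a new variable, and $s\in\Sigma$. The stage extends to a stage $(Y\cup\{y\},h',\Gamma')$ with $h'(y)=s$.
\end{claim}

\begin{proof}[Proof of claim]
Extend $h$ to $h'$ by $h'(y)=s$. Let $T$ be the set of formulas $\delta^\#(\vec y)$, with $\vec y$ from $Y\cup\{y\}$, for which the right side of (\ref{eq:stage}) holds for $h'$. It is enough to show that $\Gamma\cup\{\St(y)\}\cup T$ is consistent, since any maximal extension then gives a stage.

Let $\theta$ be a finite conjunction of members of $T$. The vector $\hat s$ witnesses that $\delta^\exists$ holds of the states $h(\vec z)$, so $\theta^\exists\in\Gamma$ by (\ref{eq:stage}). The pair $\St(\vec x,\vec z)$ and $\A(\theta^\exists\to\theta)$ satisfies (W3). By Lemma~\ref{lem:witness}, we can consistently add $\St(y)$ and $\A(\theta^\exists\to\theta)$ to $\Gamma$. So $\Gamma\cup\{\St(y),\theta\}$ is consistent.
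\end{proof}

\begin{claim}\label{cl:back}
Let $(Y,h,\Gamma)$ be a stage with $|Y|<\cont$, and let $y\notin Y$ be a new variable. Suppose $\Gamma'\supseteq\Gamma$ contains $\St(y)$ and is maximal over $Y\cup\{y\}$ and the variables of $\phi_0$. Then $h$ extends to a map $h'$ such that $(Y\cup\{y\},h',\Gamma')$ is a stage.
\end{claim}

\begin{proof}[Proof of claim]
For each formula $\delta^\#(\vec y)\in\Gamma'$ with $\vec y$ from $Y\cup\{y\}$, write down the right side of (\ref{eq:stage}), with an unknown tuple $v$ in place of the vector for $y$. Add the condition that $v$ is normalized. This gives a set of ring formulas in $v$ with fewer than $\cont$ parameters.

Take finitely many of these conditions, and let $\theta\in\Gamma'$ be the conjunction of the corresponding modal formulas. Since $\St(\vec x,\vec z,y)\to(\theta\to\theta^\exists)$ is a geometric axiom, we have $\theta^\exists\in\Gamma'$. As $y$ does not occur in $\theta^\exists$, maximality gives $\theta^\exists\in\Gamma$. So by (\ref{eq:stage}) the finitely many conditions have a common solution.

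By (F3), the whole set has a solution $\hat s$. Put $h'(y)=s$. Then the implication from left to right in (\ref{eq:stage}) holds for all $\delta$, and this is enough.
\end{proof}

\begin{claim}\label{cl:final}
There is a stage $(Y,h,\Gamma)$ such that $h$ is onto $\Sigma$ and the following holds. If $y\in Y$, $[\pi]\chi\in\Phi$ and $@_y\neg[\pi]\chi\in\Gamma$, then there is $y'\in Y$ with $@_y\dia{\pi}y'\in\Gamma$ and $@_{y'}\neg\chi\in\Gamma$.
\end{claim}

\begin{proof}[Proof of claim]
Call $y'$ a \emph{witness} for $y$ and $[\pi]\chi$. At a stage with fewer than $\cont$ names, any one required witness can be added. Indeed, apply Lemma~\ref{lem:witness} for (W2), extend to a maximal set, and apply Claim~\ref{cl:back}. By maximality, the witnesses that a name requires are determined at the stage where it is introduced, and there are finitely many of them.

Enumerate $\Sigma$ as $s_\xi$ for $\xi<\cont$. We build an increasing chain of stages starting from $(\vec x,h_0,\Gamma_0)$, taking unions at limits. At step $\xi$, use Claim~\ref{cl:forth} to add a name for $s_\xi$. Then, in at most $\omega$ further moves, add witnesses for all names that lack them, including the names introduced by these moves.

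Each step adds countably many names. So during step $\xi$ there are at most $|\xi|+\aleph_0<\cont$ names. Thus Claim~\ref{cl:back} applies and unused variables remain. The union of the chain is as required.
\end{proof}

\subsection{The model}

Fix a stage $(Y,h,\Gamma)$ as in Claim~\ref{cl:final}.

\begin{claim}\label{cl:transfer}
Let $y,y'\in Y$, and let $\theta$ be a basic formula and $\pi$ a basic program, evaluated in $M_0$. Then
\begin{enumerate}
\item $@_y\theta\in\Gamma$ iff $h(y)\in\val{\theta}$,
\item $@_y\dia{\pi}y'\in\Gamma$ iff $h(y)\,R_\pi\,h(y')$,
\item $@_yy'\in\Gamma$ iff $h(y)=h(y')$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of claim]
By Propositions~\ref{prp:down} and~\ref{prp:up}, the formula $\St(\vec x,y)\to(@_y\theta\leftrightarrow\delta_\theta^\#(y))$ is a geometric axiom. So the first statement follows from (\ref{eq:stage}). The other two follow in the same way from the ring formulas $\delta_\pi$ and $v=v'$.
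\end{proof}

Let $M$ be the model that agrees with $M_0$, except that for each variable $p$ of $\phi_0$,
\[
\val{p}\,=\,\{h(y)\mid y\in Y\mbox{ and }@_yp\in\Gamma\}.
\]
Basic formulas and programs have the same meaning in $M$ as in $M_0$. From now on we evaluate in $M$.

\begin{claim}\label{cl:truth}
For all $\phi\in\Phi$ and $y\in Y$, we have $h(y)\in\val{\phi}$ iff $@_y\phi\in\Gamma$.
\end{claim}

\begin{proof}[Proof of claim]
We use induction on the length of $\phi$. Let $\phi$ be a variable $p$. If $h(y)=h(y')$, then $@_yy'\in\Gamma$ by Claim~\ref{cl:transfer}. So by Lemma~\ref{lem:at}, $@_{y'}p\in\Gamma$ implies $@_yp\in\Gamma$. This gives the result for $p$. The formulas $\one,\plus,\top_I$ are basic, so Claim~\ref{cl:transfer} applies to them. The Boolean cases follow from Lemma~\ref{lem:at}.

Let $\phi=[\pi]\chi$, and let $\psi?$ be an outer test of $\pi$. The inductive hypothesis applies to $\psi$. We first show that
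\begin{equation}\label{eq:span}
\val{\sigma_\psi}\subseteq\val{\psi}\subseteq\val{\sigma_\psi}^{\perp\perp}.
\end{equation}
If $x_i$ is a disjunct of $\sigma_\psi$, then $@_{x_i}\psi\in\Gamma$ by Claim~\ref{cl:bases}, so $h(x_i)\in\val{\psi}$. This is the first containment. For the second, let $s\in\val{\psi}$. Since $h$ is onto, $s=h(y')$ for some $y'$. Then $@_{y'}\psi\in\Gamma$, so $@_{y'}\oc\oc\sigma_\psi\in\Gamma$ by Claim~\ref{cl:bases}. As $\oc\oc\sigma_\psi$ is basic, Claim~\ref{cl:transfer} gives $s\in\val{\sigma_\psi}^{\perp\perp}$.

Let $\pi^\circ$ be obtained from $\pi$ by replacing each outer test $\psi?$ by $\sigma_\psi?$. This program is basic, and $R_{\pi^\circ}=R_\pi$ by (\ref{eq:span}). By Claim~\ref{cl:bases} and repeated use of (A6), we have $\A(\dia{\pi}y'\leftrightarrow\dia{\pi^\circ}y')\in\Gamma$ for each $y'\in Y$. So Claim~\ref{cl:transfer} gives
\begin{equation}\label{eq:rel}
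@_y\dia{\pi}y'\in\Gamma\quad\mbox{iff}\quad h(y)\,R_\pi\,h(y').
\end{equation}

``$\Leftarrow$'' Suppose $@_y[\pi]\chi\in\Gamma$ and $h(y)\,R_\pi\,s$. Write $s=h(y')$. By (\ref{eq:rel}) and Lemma~\ref{lem:at} we have $@_{y'}\chi\in\Gamma$, so $s\in\val{\chi}$ by the inductive hypothesis.

``$\Rightarrow$'' Suppose $@_y[\pi]\chi\notin\Gamma$, and let $y'$ be a witness given by Claim~\ref{cl:final}. Then $h(y)\,R_\pi\,h(y')$ by (\ref{eq:rel}), and $h(y')\notin\val{\chi}$ by the inductive hypothesis. So $h(y)\notin\val{[\pi]\chi}$.
\end{proof}

Since $@_{x_0}\phi_0\in\Gamma$, Claim~\ref{cl:truth} shows that $\phi_0$ holds in $M$ at $h(x_0)$. So every consistent formula is satisfiable. Together with Proposition~\ref{prp:sound}, this gives our main result.

\begin{theorem}\label{thm:main}
For each $n\geq 2$, a formula belongs to $\LQP_n$ iff it is a theorem of $\Sys$.
\end{theorem}

\begin{corollary}
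The logic $\LQP_n$ is recursively enumerable, uniformly in $n$.
\end{corollary}

\begin{remark}
The proof used the tensor structure only in the clauses for $\top_I$ and for the gates. It therefore applies also to a single system $\C^d$ of any finite dimension $d\geq 3$, provided that we add constants for the states $e_j$ and $u$.
\end{remark}

\section{Negative results}

In this section we show that $\LQP_n$ is undecidable and has no finite axiomatization, and that three natural variants of it have no recursive axiomatization. All the arguments take place in the span of $e_0,\ldots,e_3$.

The semantics of Section~2 makes sense with $\C$ replaced by any subfield $K$ that contains $\sqrt2$ and is closed under conjugation. We then speak of validity \emph{over} $K$. The formulas of Section~2.3 keep their meanings, and the following constructions work over each such $K$. For $a,b\in K$ consider the states
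\[
s(a)\,=\,e_0+ae_1\qquad\mbox{and}\qquad s(a,b)\,=\,e_0+ae_1+be_2+ab\,e_3.
\]
The formula $\ell=\fL_{01}\wedge\neg\e_1$ denotes the set of all $s(a)$. The formulas $\e_0$ and $\fu_{01}$ denote $s(0)$ and $s(1)$. The programs
\[
f\,=\,(\e_0\sqcup\fu_{12})?\,;\fL_{01}?\qquad\mbox{and}\qquad g\,=\,(\e_0\sqcup\fu_{123})?\,;\fL_{01}?
\]
take $s(a)$ to $s(a/2)$ and to $s(a/3)$ respectively. For $a\neq 0$, the gate $X_1$ takes $s(a)$ to $s(1/a)$, so the program $f'=X_1;f;X_1$ takes $s(a)$ to $s(2a)$.

The gates $X$ and $\mathit{CNOT}$ on the first two qubits generate the affine group of the plane over the two-element field. So they give every permutation of $e_0,\ldots,e_3$. For distinct $i,j\leq 3$, let $\kappa_{ij}$ be such a permutation taking $e_i$ to $e_0$ and $e_j$ to $e_1$, followed by $\fL_{01}?$. Then $\kappa_{02}$ takes $s(a,b)$ to $s(b)$, and $\kappa_{03}$ takes it to $s(ab)$. If $a\neq0$, then $\kappa_{12}$ takes it to $s(b/a)$.

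The successors of $s(a)$ under the program $\top_{\{2\}}$ are the states $s(a,b)$ and the state $e_2+ae_3$. The formula $\oc(\fL_{12}\wedge\oc\plus)$ says that the coordinates at $e_1$ and $e_2$ are equal, and among these successors it holds only at $s(a,a)$. So if we put
\[
\Sq\,\phi\,=\,\dia{\top_{\{2\}}}\big(\oc(\fL_{12}\wedge\oc\plus)\wedge\dia{\kappa_{03}}\phi\big),
\]
then $\Sq\,\phi$ holds at $s(a)$ iff $\phi$ holds at $s(a^2)$.

\subsection{Undecidability}

A \emph{tile system} is a finite set $T$ with two binary relations $\mathit{Hor}$ and $\mathit{Ver}$. A \emph{tiling} is a map $\N\times\N\to T$ under which the values at $(i,j)$ and $(i+1,j)$ are related by $\mathit{Hor}$, and those at $(i,j)$ and $(i,j+1)$ by $\mathit{Ver}$. It is undecidable whether a tile system has a tiling \cite{Berger}. Take a variable $p_t$ for each $t\in T$, and let $\tau_T$ be
\[
\E\Big(\fu_{01}\wedge\bigvee_{t}p_t\Big)\ \wedge\ \bigwedge_t\A\Big(p_t\to\bigwedge_{t'\neq t}\neg p_{t'}\wedge\dia{f}\!\!\bigvee_{t\,\mathit{Hor}\,t'}\!\!p_{t'}\wedge\dia{g}\!\!\bigvee_{t\,\mathit{Ver}\,t'}\!\!p_{t'}\Big).
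\]

\begin{theorem}\label{thm:undec}
The logic $\LQP_n$ is undecidable.
\end{theorem}

\begin{proof}
If $\tau_T$ is true in a model, then each state $s(2^{-i}3^{-j})$ satisfies exactly one $p_t$, and placing $t$ at $(i,j)$ gives a tiling. Conversely, suppose a tiling is given. These states are distinct, so we may let $p_t$ denote the set of those $s(2^{-i}3^{-j})$ for which $t$ is at $(i,j)$. This makes $\tau_T$ true. So $\tau_T$ is satisfiable iff $T$ has a tiling.
\end{proof}

\subsection{No finite axiomatization}

The idea is that any one derivation uses roots of polynomials of bounded degree only, while the language can ask for roots of unity of any degree.

Let $m$ be an odd prime. Let $F_m$ be the set of reals that lie in a finite tower of subfields of $\R$, starting at $\Q$, in which each step has degree less than $m$. Two towers can be combined by taking composita, so $F_m$ is a field. Its positive elements have square roots in it, and its polynomials of odd degree less than $m$ have roots in it. Put $K_m=F_m(\sqrt{-1})$. No element of $K_m$ has degree over $\Q$ divisible by $m$.

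\begin{lemma}\label{lem:Km}
Each member of $\LQP_n$ is valid over $K_m$ for all sufficiently large primes $m$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:main} the formula has a derivation. This uses finitely many instances of (A7) and (W3). The proof of Proposition~\ref{prp:down} works unchanged over $K=F(\sqrt{-1})$, for any subfield $F$ of $\R$ containing $\sqrt 2$. So the side condition of each instance, read over $K$, is expressed by one first-order sentence about the ordered field $F$.

These sentences are true in $\R$. By (F1) and first-order compactness, they follow from finitely many axioms of real closed fields. Hence they are true in $F_m$ for all large $m$. For such $m$, the soundness proof of Proposition~\ref{prp:sound} applies to the derivation over $K_m$.
\end{proof}

Write $\Sq^m$ for $m$ applications of $\Sq$, and let $\rho_m$ be the formula
\[
\neg\A\Big(\ell\wedge\neg\e_0\wedge\neg\fu_{01}\ \to\ \bigvee_{i=1}^3(p_i\wedge\neg\,\Sq^m p_i)\Big).
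\]

\begin{lemma}\label{lem:rho}
The formula $\rho_m$ is valid over $\C$, but not over $K_m$.
\end{lemma}

\begin{proof}
In $\C$ there is $a\neq 0,1$ with $a^{2^m}=a$. At $s(a)$ each $p_i$ is equivalent to $\Sq^mp_i$, so the implication in $\rho_m$ fails there. Thus $\rho_m$ is valid over $\C$.

Any such $a$ is a root of unity whose order $r>1$ divides $2^m-1$. As $m$ is prime, $2$ has order $m$ modulo $r$. So $m$ divides the number of units modulo $r$, which is the degree of $a$. Hence there is no such $a$ in $K_m$.

Form a graph on $K_m\setminus\{0,1\}$ by joining $a$ to $a^{2^m}$ whenever both are in this set. It has no loops. Each finite subgraph has at most as many edges as vertices, so it has a vertex of degree at most $2$. Thus all finite subgraphs are $3$-colorable, and by compactness so is the graph. Let $p_i$ denote the set of $s(a)$ for which $a$ has color $i$. Then the implication in $\rho_m$ holds at every state, so $\rho_m$ is false.
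\end{proof}

\begin{theorem}\label{thm:nonfin}
Suppose the axioms of a proof system are valid over each $K_m$, and its rules preserve validity over each $K_m$. Then no extension of this system by finitely many members of $\LQP_n$ is complete. In particular, $\LQP_n$ has no finite axiomatization over (A1)--(A6) with the rules of modus ponens, necessitation, substitution, (W1) and (W2).
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Km}, the finitely many added formulas are valid over a single $K_m$. Then all theorems of the extended system are valid over $K_m$. By Lemma~\ref{lem:rho}, the valid formula $\rho_m$ is not among them.
\end{proof}

\subsection{Iteration, probabilities and real amplitudes}

We consider three variants of the logic. The first adds programs $\pi^*$, denoting reflexive transitive closure. The second adds formulas $\mathsf{Pr}_{>1/2}\,\phi$, which hold at a state if the test $\phi?$ succeeds there with probability greater than $1/2$. The third keeps the language and takes validity over $\R$. In all three, variables still denote arbitrary sets of states.

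Given a tile system and a tile $t_0$, call a tiling \emph{recurrent} if $t_0$ is at $(i,0)$ for infinitely many $i$. The existence of a recurrent tiling is a $\Sigma^1_1$-complete problem \cite{Harel}.

\begin{theorem}\label{thm:hard}
For each of the three variants, the set of valid formulas is $\Pi^1_1$-hard. So none of them has a recursive axiomatization.
\end{theorem}

\begin{proof}
In each case we compute a formula that is satisfiable iff there is a recurrent tiling. With iteration, the proof of Theorem~\ref{thm:undec} shows that we can use
\[
\tau_T\wedge\A(\fu_{01}\to[f^*]\dia{f^*}p_{t_0}).
\]

For the other two cases, suppose we have a formula $D$ that holds at $s(a)$ iff $|a|<1$. Take a further variable $q$, and let $\xi(D)$ be the conjunction of $\tau_T$ and the formulas
\begin{gather*}
\A(\fu_{01}\to q),\qquad\quad \A\Big(q\to\ell\wedge\neg\e_0\wedge\big(\fu_{01}\vee(D\wedge\dia{f'}q)\big)\Big),\\
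\A\Big(q\to\dia{\top_{\{2\}}}\big(\dia{\kappa_{02}}(q\wedge p_{t_0})\wedge\dia{\kappa_{12}}D\big)\Big).
\end{gather*}

Suppose $\xi(D)$ is true. By the second formula, each member of $\val{q}$ is $s(a)$ for some $a\neq 0$, and either $a=1$, or $|a|<1$ and $s(2a)\in\val{q}$. Repeated doubling leaves the unit disc, so $a=2^{-i}$ for some $i\geq0$. By the first formula, $s(1)\in\val{q}$. The program $\kappa_{02}$ takes $e_2+ae_3$ to $e_1$, which is not in $\val{q}$. So the third formula says that for each $s(a)\in\val{q}$ there is $s(b)\in\val{q\wedge p_{t_0}}$ with $|b/a|<1$. Hence the tiling given by $\tau_T$ is recurrent.

Conversely, given a recurrent tiling, interpret the $p_t$ as in Theorem~\ref{thm:undec}, and let $q$ denote $\{s(2^{-i})\mid i\geq0\}$. Then $\xi(D)$ is true.

It remains to provide $D$. The test $\e_0?$ succeeds at $s(a)$ with probability $1/(1+|a|^2)$. So in the second variant we take $D=\mathsf{Pr}_{>1/2}\,\e_0$.

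Over $\R$, take one more variable $r$, and let $\eta$ be
\[
\A(\ell\wedge\neg\e_0\to\Sq\,r)\ \wedge\ \A(r\to[Z_1]\neg r).
\]
The gate $Z_1$ takes $s(a)$ to $s(-a)$ and fixes $e_1$. So if $\eta$ is true, then $s(a)\in\val{r}$ iff $a>0$, and $e_1\notin\val{r}$. Conversely, letting $r$ denote $\{s(a)\mid a>0\}$ makes $\eta$ true. The gate $H_1$ takes $s(a)$ to $s(\frac{1-a}{1+a})$ for $a\neq-1$, and it takes $s(-1)$ to $e_1$. So when $\eta$ is true, $\dia{H_1}r$ holds at $s(a)$ iff $|a|<1$. The required formula is $\eta\wedge\xi(\dia{H_1}r)$.
\end{proof}

\section{Conclusions}

We have studied the logic of quantum programs with variables ranging over all sets of states. For each $n\geq 2$ the results are as follows.

\medskip
\noindent{\bf Completeness}
\begin{itemize}
\item[(1)] The finitary system $\Sys$ is sound and complete for $\LQP_n$.
\item[(2)] $\LQP_n$ is recursively enumerable.
\end{itemize}

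\noindent{\bf Negative results for $\LQP_n$}
\begin{itemize}
\item[(1)] $\LQP_n$ is undecidable.
\item[(2)] $\LQP_n$ has no finite axiomatization over the usual modal rules.
\end{itemize}

\noindent{\bf Variants with no recursive axiomatization}
\begin{itemize}
\item[(1)] The logic with iteration is $\Pi^1_1$-hard.
\item[(2)] The logic with probabilities is $\Pi^1_1$-hard.
\item[(3)] The logic with real amplitudes is $\Pi^1_1$-hard.
\end{itemize}

\noindent{\bf Further questions} The geometric axioms of $\Sys$ are specified by a decision procedure. Theorem~\ref{thm:nonfin} shows that some infinite family of axioms or rules is needed, but there may be a more transparent one.

\begin{problem}
Can (A7) and (W3) be replaced by finitely many schemes, together with an explicit sequence of axioms or rules asserting that polynomials have roots?
\end{problem}

\begin{problem}
Is there a natural axiomatization of $\LQP_n$ without the witness rule? Is there one with a bounded number of variables, if substitution is a rule?
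\end{problem}

Our argument for real amplitudes uses a local action, so it does not apply to single systems.

\begin{problem}
For $d\geq 3$, is the logic of $\R^d$ with tests as its only programs recursively enumerable?
\end{problem}

\end{document}
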